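\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\hp}{\hat\phi}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\title[Wave breaking in the Isobe--Kakinuma model]{Stable wave breaking from small data in the Isobe--Kakinuma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that smooth solutions of the one-dimensional Isobe--Kakinuma model for water waves can break in finite time, for any number of vertical modes and any choice of exponents. The breaking solutions arise from an open set of compatible data. This set contains data that are arbitrarily small in $H^s$ for every $s<5/2$, in particular in the space $H^2$, where the model is locally well-posed. The depth and the Rayleigh--Taylor coefficient stay close to their rest values, while the slope of the surface becomes unbounded at a single point. We determine the lifespan to leading order and show that the singularity is asymptotically self-similar, with sharp H\"older exponent $1/3$. The wave speed depends nonlocally on the solution, and this dependence enters the steepening at leading order. We handle it by constructing the simple waves of the principal part of the model and proving their stability up to the breaking time, by an energy method in characteristic variables.

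\noindent{\it Keywords}: Isobe--Kakinuma model; Water waves; Wave breaking; Self-similar blow-up
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We study the Isobe--Kakinuma (IK) model on the real line, with a flat bottom and with gravity and the rest depth equal to one:
\begin{subequations}\label{IK}
\begin{align}
&\p_tM(h)+\p_x\big(A(h)\phi_x\big)=B(h)\phi,\label{IK1}\\
&l(h)\cdot\phi_t+\eta+\tfrac12\big(l(h)\cdot\phi_x\big)^2+\tfrac12\big(l'(h)\cdot\phi\big)^2=0.\label{IK2}
\end{align}
\end{subequations}
Here $\eta(x,t)$ is the surface elevation, $h=1+\eta$ is the depth, and $\phi=(\phi_0,\dots,\phi_N)(x,t)$. For fixed integers $0=p_0<p_1<\dots<p_N$, the coefficients are
\[
l(h)=(h^{p_0},\dots,h^{p_N}),\qquad M(h)=\int_0^h l,\qquad A(h)=\int_0^h l\otimes l,\qquad B(h)=\int_0^h l'\otimes l'.
\]
The matrix $A$ is positive definite. The zeroth row and column of $B$ vanish, and its remaining block is positive definite. Thus $B\phi$ and $l'\cdot\phi$ involve only $\hp:=(\phi_1,\dots,\phi_N)$. We write
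\[
v:=\phi_x,\qquad \theta:=\phi_t,\qquad u:=l\cdot v,\qquad w:=l'\cdot\phi .
\]

Isobe \cite{Is} and Kakinuma \cite{Ka} derived the model by restricting Luke's variational principle \cite{Lu} to velocity potentials with finitely many vertical modes, here $\sum_i(1+z)^{p_i}\phi_i(x,t)$. For $N=0$ it is the Saint-Venant system. For $N\ge1$, which we assume throughout, it is dispersive. When $p_i=2i$, its squared linear phase speed is the $[2N/2N]$ Pad\'e approximant of that of water waves \cite{NI}, and Iguchi \cite{Ig} proved that it approximates the water wave problem to order $4N+2$ in the ratio of depth to wavelength. It also has a Hamiltonian structure \cite{DI}.

Since \eqref{IK1} consists of $N+1$ equations for $\eta_t$, the initial data must satisfy the compatibility condition
\begin{equation}\label{comp}
\p_x(Av)-B\phi=l\,\p_x(Av)_0 ,
\end{equation}
where the subscript denotes the zeroth component. Local well-posedness was established in \cite{MI,NI,Ig} under \eqref{comp}, the positivity of $h$, and the positivity of the Rayleigh--Taylor coefficient
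\begin{equation*}
a:=1+l'\cdot\theta+u\,l'\cdot v+w\,l''\cdot\phi .
\end{equation*}
Colin and Iguchi \cite{CI} constructed small solitary waves and computed numerically a solitary wave of extreme form with a sharp crest. To our knowledge, it has not been known for any $N\ge1$ whether a smooth solution of \eqref{IK} can develop a singularity.

Wave breaking, meaning blow-up of the slope of a bounded solution, is well understood for unidirectional models. Examples are the Camassa--Holm equation \cite{CE}, the Whitham equation \cite{Hu,OP} and the Ostrovsky--Hunter equation \cite{LPS}. Less is known for bidirectional systems. Hur and Tao \cite{HT} treated a bidirectional variant of the Whitham equation. Bae and Granero-Belinch\'on \cite{BG} proved breakdown for the Serre--Green--Naghdi equations when the initial depth vanishes at a point, and Guelmame \cite{Gu} proved blow-up for these equations in the presence of surface tension. For the regularized Saint-Venant equations, Kim, Kwon and Shim \cite{KKS} showed that the nonlocal terms change the H\"older exponent of the singularity from the Burgers value $1/3$ to $3/5$.

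This raises two questions about \eqref{IK}. Can waves break while $h$ and $a$ remain positive? If so, what is the singularity? We show that they can, even from data of arbitrarily small height and slope, and that the exponent is $1/3$.

\subsection{Simple waves and the blow-up profile}
We group the unknowns as
\[
X:=(\eta,v),\qquad U:=(\eta,v,\hp),\qquad Y:=(\eta,v,\theta,\hp),
\]
and define the following smooth functions of $Y$ near $Y=0$:
\begin{equation*}
b:=A^{-1}l,\qquad m:=l\cdot b,\qquad c:=\sqrt{a/m},\qquad \lambda:=u+c,\qquad r:=(1,\,cb,\,-\lambda cb,\,0).
\end{equation*}
Let $m_0$ and $c_0=m_0^{-1/2}$ be the values of $m$ and $c$ at $Y=0$. Let $\cY$ be the integral curve
\begin{equation*}
\cY'(\eta)=r(\cY(\eta)),\qquad \cY(0)=0 .
\end{equation*}
Proposition~\ref{simple} shows that $\cY$ generates simple waves of speed $\lambda$ for the principal part of \eqref{IK}, and that
\begin{equation}\label{Gamma}
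\Gamma:=(\nabla\lambda\cdot r)(0)=\frac{3(m_0+1)}{4\sqrt{m_0}}>0 .
\end{equation}
For instance, $m_0=6$ when $N=1$ and $p_1=2$. For $\nu>0$, we denote by $\overline V_\nu$ the stable self-similar profile of the Burgers equation (see \cite{EF}), defined by
\[
y=-\overline V_\nu(y)-\nu\,\overline V_\nu(y)^3 .
\]

\subsection{Assumptions on the initial data}
Fix $f\in C_c^\infty((-1,1))$ such that
\begin{equation}\label{f}
\int_\RR f\,dy=0,\qquad f'(y)>f'(0)\ \text{ for }y\neq0,\qquad f'''(0)>0,
\end{equation}
and set $\kappa:=-\Gamma f'(0)>0$. The reference wave of width $\ve$ and slope $\sigma$ is
\[
\bar\eta^\ini(x):=\sigma\ve f(x/\ve),\qquad \bar Y^\ini:=\cY(\bar\eta^\ini),
\]
and $\bar X^\ini=(\bar\eta^\ini,\bar v^\ini)$ denotes its $X$-component. We consider data $U^\ini\in H^\infty(\RR)$ that satisfy \eqref{comp} and
\begin{equation}\label{data}
\sum_{n=0}^{50}\Big(\big\|(\ve\p_x)^n(X^\ini-\bar X^\ini)\big\|_{H^1}+\big\|(\ve\p_x)^n\hp^\ini\big\|_{L^2}\Big)<C_0\,\sigma\ve^{5/2}.
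\end{equation}
Among smooth compatible data, \eqref{data} is an open condition in the $H^{51}$ topology. By Proposition~\ref{exist}, it can be met with a constant $C_0$ independent of $\ve$ and $\sigma$.

We write $[\,\cdot\,]_{C^\gamma(\Omega)}$ for the H\"older seminorm of exponent $\gamma\in(0,1]$ on $\Omega$.

\begin{theorem}\label{main}
Fix $N\ge1$, the exponents $p_i$, a function $f$ satisfying \eqref{f}, and $C_0>0$. There exist $\omega_0,C>0$ such that the following holds whenever
\[
0<\sigma\le1,\qquad 0<\ve\le\omega_0\sigma .
\]
If $U^\ini\in H^\infty(\RR)$ satisfies \eqref{comp} and \eqref{data}, then the smooth solution of \eqref{IK} has a finite lifespan $T_*$, and
\begin{equation}\label{life}
|\sigma\kappa T_*-1|\le C\ve/\sigma .
\end{equation}
On $\RR\times[0,T_*)$ one has $|Y|\le C\sigma\ve$, $h\ge1/2$, $a\ge1/2$ and $\eta_x\le C\sigma$. Moreover, there are $x_*\in\RR$, $\nu>0$ and $\Gamma_*>0$, with $|\Gamma_*-\Gamma|\le C\sigma\ve$, such that:
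\begin{enumerate}
\item[(i)] $(T_*-t)\min_x\eta_x(x,t)\to-1/\Gamma_*$ as $t\nearrow T_*$, and $\eta_x$ stays bounded outside any neighborhood of $x_*$.
\item[(ii)] $\sup_{t<T_*}[\eta(\cdot,t)]_{C^{1/3}(\RR)}<\infty$. For $1/3<\gamma\le1$ and any open set $\Omega\ni x_*$,
\[
[\eta(\cdot,t)]_{C^\gamma(\Omega)}\sim(T_*-t)^{-\frac{3\gamma-1}{2}}
\]
for $t$ near $T_*$, in the sense that the ratio of the two sides is bounded above and below.
\item[(iii)] There is a curve $x_*(t)\to x_*$ such that, locally uniformly in $y$,
\[
\lim_{t\nearrow T_*}\frac{\eta\big(x_*(t)+(T_*-t)^{3/2}y,t\big)-\eta(x_*(t),t)}{(T_*-t)^{1/2}}=\frac{\overline V_\nu(y)}{\Gamma_*}.
\]
\end{enumerate}
\end{theorem}

The theorem requires the initial curvature $\sigma/\ve$ to be large, but it does not require a large slope. This has the following consequence.

\begin{corollary}\label{cor}
For every $N\ge1$, every choice of exponents and every $s<5/2$, there are smooth compatible data with arbitrarily small $\|U^\ini\|_{H^s}$ whose solutions break as in Theorem~\ref{main}. In particular, smallness in the local well-posedness space $H^2$ does not imply global existence.
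\end{corollary}

At a large wave number $\xi$, the linear frequency of \eqref{IK} is $c_0\xi+O(1/\xi)$. This resembles the Ostrovsky--Hunter equation, for which a bound on the initial curvature prevents breaking \cite{GP}. The analogy suggests that $5/2$ is the natural limit of this mechanism, but we do not prove that it is optimal. Our waves are short compared with the depth, so the theorem concerns the model and not the water wave problem that it approximates for long waves.

The main obstacle is that \eqref{IK2} prescribes only one component of $\theta=\phi_t$. The other components solve an elliptic problem, so the coefficient $a$ and the speed $\lambda$ are nonlocal functions of $U$. This effect is not of lower order: freezing $a=1$ would give $c_0(m_0+\frac12)$ in place of \eqref{Gamma}. The classical results on one-dimensional hyperbolic systems \cite{Jo} therefore do not apply.

We work in coordinates attached to the speed $\lambda$ and commute the equations with the derivative along the characteristics. The resulting system has a symmetric structure, in which the uncontrolled components of the highest time derivative occur only through exact derivatives. Two ideas come from the theory of multidimensional shock formation. The description of blow-up as the degeneration of a change of variables, and the use of good unknowns, are due to Alinhac \cite{Al1,Al2}. Allowing the highest energies to blow up, and then descending to bounded ones, is due to Christodoulou \cite{Ch}. Here the descent is carried out by a Poincar\'e inequality on a shrinking interval.

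\emph{Outline of the paper:} Section~\ref{sec2} constructs the simple waves and the initial data. Section~\ref{sec3} sets up the bootstrap argument and deduces Theorem~\ref{main} and Corollary~\ref{cor} from it. The energy estimates that close the bootstrap are in Section~\ref{sec4}. The Appendix proves a continuation criterion and the bounds at the initial time.

\section{Construction of simple waves and initial data}\label{sec2}
Equation \eqref{IK2} reads $\cB(Y)=0$, where $\cB(Y):=l\cdot\theta+\eta+\frac12(u^2+w^2)$. We have
\begin{equation}\label{dB}
d\cB=a\,d\eta+u\,l\cdot dv+l\cdot d\theta+w\,l'\cdot d\phi,\qquad \nabla\cB\cdot r=a-c^2m=0 .
\end{equation}
We shall often use the identities $M'=l$, $A'v=ul$ and $B'\phi=wl'$.

\begin{proposition}\label{simple}
Let $\bar\eta$ be a small smooth solution of $\bar\eta_t+\lambda(\cY(\bar\eta))\bar\eta_x=0$, and let $\bar h=1+\bar\eta$. Then $\bar Y:=\cY(\bar\eta)=(\bar\eta,\bar v,\bar\theta,0)$ satisfies
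\begin{equation}\label{princ}
\p_tM(\bar h)+\p_x\big(A(\bar h)\bar v\big)=0,\qquad \bar v_t=\bar\theta_x,\qquad \cB(\bar Y)=0 .
\end{equation}
Moreover, \eqref{Gamma} holds.
\end{proposition}
\begin{proof}
We have $\bar Y_x=\bar\eta_xr$ and $\bar Y_t=-\lambda\bar\eta_xr$. The left side of the first equation is therefore $(-\lambda+u+c)\bar\eta_x\,l=0$, and $\bar v_t=-\lambda cb\,\bar\eta_x=\bar\theta_x$. The third equation follows from \eqref{dB}.

With $D=\operatorname{diag}(h^{p_i})$ we have $A(h)=hDA(1)D$ and $l(h)=Dl(1)$, so $m=m_0/h$. On the other hand, differentiating $m=l\cdot A^{-1}l$ gives $m'=2l'\cdot b-m^2$. Hence $l'\cdot b=(m_0^2-m_0)/2$ at $h=1$. At $Y=0$ we obtain
\[
\nabla u\cdot r=c_0m_0,\qquad \nabla a\cdot r=-c_0^2\,l'\cdot b=\frac{1-m_0}{2},\qquad
\nabla c\cdot r=\frac{c_0}{2}\Big(\nabla a\cdot r-\frac{m'}{m}\Big)=\frac{c_0(3-m_0)}{4}.
\]
The sum of the first and third quantities is \eqref{Gamma}.
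\end{proof}

A simple wave does not satisfy \eqref{comp}, but a small correction of it does.

\begin{proposition}\label{exist}
There is $C_0>0$, depending only on $f$ and the exponents, such that for all $0<\sigma\le1$ and all small $\ve$ there exist data $U^\ini\in H^\infty$ satisfying \eqref{comp} and \eqref{data}, with $\eta^\ini=\bar\eta^\ini$.
\end{proposition}
\begin{proof}
We drop the superscript and take $h=1+\bar\eta$. Let $\phi$ minimize the coercive functional
\[
\int_\RR A(\phi_x-\bar v)\cdot(\phi_x-\bar v)+B\phi\cdot\phi\,dx\qquad\text{over}\quad \p_x\phi_0\in L^2,\ \hp\in H^1 .
\]
Since $\bar v=c_0b(1)\bar\eta+O(\bar\eta^2)$ and $\int f=0$, the primitive $\int_{-\infty}^x\bar v$ vanishes for $x<-\ve$, is $O(\sigma\ve^2)$ on $[-\ve,\ve]$, and is a constant of size $O(\sigma^2\ve^3)$ for $x>\ve$. Its product with a fixed cutoff equal to one on $[-1,1]$ is a competitor with energy $O(\sigma^2\ve^5)$. Thus $y:=A(\phi_x-\bar v)$ satisfies $\|y\|_{L^2}+\|\hp\|_{L^2}\le C\sigma\ve^{5/2}$.

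The Euler--Lagrange equation is $y_x=B\phi$. Hence $\p_x(Av)-B\phi=\p_x(A\bar v)$. This is a multiple of $l$ by \eqref{princ}, and \eqref{comp} follows because $l_0=1$. Finally, we apply $(\ve\p_x)^n$ to
\[
y_x=B\phi,\qquad \ve\phi_x=\ve\bar v+\ve A^{-1}y .
\]
Since $\|(\ve\p_x)^n(\ve\bar v)\|_{L^2}\le C_n\sigma\ve^{5/2}$, induction gives $\|(\ve\p_x)^ny\|_{H^1}+\|(\ve\p_x)^n\hp\|_{L^2}\le C_n\sigma\ve^{5/2}$ for all $n$. This implies \eqref{data}, because $v-\bar v=A^{-1}y$ and $(\ve\p_x)^nA^{-1}$ is bounded in $W^{1,\infty}$.
\end{proof}

\section{Global stability estimates}\label{sec3}
\subsection{Preliminaries}
Differentiating \eqref{IK1} in time shows that $\theta$ and $\chi:=\eta_{tt}+(u\eta_t)_x$ solve
\begin{equation}\label{ell}
\p_x(A\theta_x)-B\theta+\chi l=-\eta_t(\eta_t+u\eta_x-w)\,l',\qquad l\cdot\theta=-\eta-\tfrac12(u^2+w^2),
\end{equation}
where $\eta_t=-\p_x(Av)_0$. By Lemma~\ref{LM}, this problem determines $\theta$, and hence $a$, from $U$ at each fixed time. The only result on the IK model that we quote is the following case of the existence theorem in \cite[Section~2]{Ig}; see also \cite{NI}.

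\begin{lemma}[\cite{Ig}]\label{LWP}
Let $s\ge2$ be an integer and let $c_1,M_1>0$. There is $T>0$ with the following property. If $U^\ini$ satisfies \eqref{comp}, $\|U^\ini\|_{H^s}\le M_1$, and $h,a\ge c_1$ at $t=0$, then \eqref{IK} has a unique solution on $[0,T]$ with $Y$ bounded in $H^s$, $\theta_t$ bounded in $H^{s-1}$, and $h,a\ge c_1/2$.
\end{lemma}

We call a solution \emph{smooth} on $[0,T)$ if $Y\in C^\infty([0,T);H^\infty)$ and $h,a>0$. The next lemma is proved in the Appendix.

\begin{lemma}\label{cont}
Let $U^\ini\in H^\infty$ satisfy \eqref{comp}, with $h,a>0$ at $t=0$. Then \eqref{IK} has a unique maximal smooth solution on an interval $[0,T_*)$. If $T_*<\infty$, then
\begin{equation}\label{crit}
\|Y\|_{L^2}+\|Y\|_{W^{1,\infty}}+\|(a_t,h^{-1},a^{-1})\|_{L^\infty}
\end{equation}
is unbounded on $[0,T_*)$.
\end{lemma}

Smooth solutions conserve energy. Indeed, by \eqref{IK},
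\begin{equation}\label{energy}
\frac{d}{dt}\,\frac12\int_\RR\eta^2+Av\cdot v+B\phi\cdot\phi\,dx=\int_\RR\cB(Y)\,\eta_t\,dx=0 .
\end{equation}

\subsection{Characteristic variables}
For a smooth solution, define $x(\al,t)$ by
\[
\p_tx(\al,t)=\lambda\big(Y(x(\al,t),t)\big),\qquad x(\al,0)=\al,
\]
and set
\[
J:=\p_\al x>0,\qquad \tau(t):=\inf_\al J(\al,t)\in(0,1].
\]
Until the end of Section~\ref{sec4}, functions are expressed in the variables $(\al,t)$. A dot or $\p_t$ denotes the time derivative at fixed $\al$, and a superscript $(k)$ denotes the $k$-th such derivative. Norms and integrals are taken with respect to $d\al$, and $\|\cdot\|$ is the $L^2$ norm. We have
\begin{equation}\label{kin}
\dot J=\lambda_\al,\qquad \phi_\al=Jv,\qquad \dot\phi=\theta+\lambda v,\qquad \theta_\al+\lambda v_\al=J\dot v,
\end{equation}
and \eqref{IK1} becomes
\begin{equation}\label{cons}
J\dot M-\lambda M_\al+(Av)_\al=JB\phi .
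\end{equation}
Solving \eqref{cons} for $v_\al$ and using \eqref{kin}, we find
\begin{equation}\label{Ya}
Y_\al=\eta_\al r+JS_0,\qquad S_0:=(0,\,q,\,\dot v-\lambda q,\,\hat v),\qquad q:=A^{-1}(B\phi-l\dot\eta),
\end{equation}
where a hat removes the zeroth component. Since $\p_\al\cB(Y)=0$, \eqref{dB} gives $\nabla\cB\cdot S_0=0$, that is,
\begin{equation}\label{pol}
l\cdot\dot v+cm\dot\eta=cb\cdot B\phi-w\,l'\cdot v .
\end{equation}

\begin{lemma}
With $r_1:=(1/(2c),-b/2)$, we have
\begin{align}
\dot X_\al&=J\ddot\eta\,r_1+\eta_\al S_1(Y,\dot Y)+JS_2(Y,\dot Y),\label{Xa}\\
\dot Y_\al&=\eta_\al S_3(Y,\dot Y)+JS_4(Y,\dot Y,\ddot Y).\label{Yta}
\end{align}
The functions $S_i$ are smooth and vanish at the origin, and $\nabla_{\dot Y}S_2(0,0)=0$.
\end{lemma}
\begin{proof}
We differentiate $v_\al=cb\,\eta_\al+Jq$ in $t$, and \eqref{pol} in $\al$. We then express $Y_\al$ and $\dot J=\nabla\lambda\cdot Y_\al$ by \eqref{Ya}. This gives
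\[
\dot v_\al-cb\,\dot\eta_\al=-Jb\,\ddot\eta+JA^{-1}B(\theta+\lambda v)+\cdots,\qquad
l\cdot\dot v_\al+cm\dot\eta_\al=Jcb\cdot Bv+\cdots .
\]
The omitted terms are $\eta_\al$ times a function of $(Y,\dot Y)$ vanishing at the origin, and $J$ times such a function vanishing to second order. Solving for $(\dot\eta_\al,\dot v_\al)$ yields \eqref{Xa}. Differentiating \eqref{Ya} in $t$ then yields \eqref{Yta}.
\end{proof}

\subsection{Bootstrap argument}
Set
\[
K:=50,\qquad \omega:=\ve/\sigma,\qquad \delta:=\sigma\ve^{1/2},
\]
so that $\delta\le\ve^{1/2}\le\omega^{1/2}$. We use the norms
\[
n_1:=\|\sqrt J\dot X\|+\|Y\|,\qquad n_k:=\|\sqrt JX^{(k)}\|+\|Y^{(k-1)}\|_{H^1}\quad(2\le k\le K),
\]
and the weights
\[
W_k:=\delta\,\ve^{3-k}\,\tau^{-\frac98(k-5)_+}\quad(k\ge2),\qquad W_1:=W_2=\sigma\ve^{3/2}.
\]
Note that $W_k\le\ve W_{k+1}$ for $k\ge2$. From now on the data satisfy the hypotheses of Theorem~\ref{main}, and $C$ denotes constants that depend only on the exponents, $f$ and $C_0$. The following bounds are proved in the Appendix.

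\begin{lemma}\label{init}
If $\ve$ is small, then at $t=0$ we have $h,a\ge1/2$, $\|Y_\al\|\le C\delta$, and $n_k\le CW_k$ for $1\le k\le K$.
\end{lemma}

Let $L$ be a large constant. We assume that, for some $T_1<T_*$ with $T_1\le2/(\sigma\kappa)$,
\begin{equation}\label{boot}
n_k(t)\le L\,W_k(t),\qquad 1\le k\le K,\quad 0\le t\le T_1 .
\end{equation}
Constants implicit in $O(\cdot)$ may depend on $L$, whereas those denoted by $C$ may not. We take $\omega_0$ small depending on $L$, so that quantities such as $O(\omega)$, $O(\ve^{1/2})$ and $O(\delta)$ are as small as we wish.

Integrating $\|\dot Y_\al\|=O(W_2)$ in time gives $\|Y_\al\|\le C\delta+O(\omega\delta)$. Together with $\|Y\|=O(W_1)$ and the Sobolev inequality, this yields
\begin{equation}\label{low}
\|Y_\al\|+\|\dot J\|\le C\delta,\qquad \|Y\|_{L^\infty}=O(\sigma\ve),\qquad \|Y^{(j)}\|_{L^\infty}=O(W_{j+1})\quad(1\le j<K).
\end{equation}
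We first show that the characteristics converge as they do for a simple wave.

\begin{lemma}\label{geom}
Assume \eqref{boot}. For $0\le n\le3$, with $f'$ evaluated at $\al/\ve$,
\begin{equation}\label{slope}
\Big|(\ve\p_\al)^n\Big(\frac{\eta_\al}{\sigma}-f'\Big)\Big|+\Big|(\ve\p_\al)^n\Big(\frac{\dot J}{\sigma}-\Gamma f'\Big)\Big|+\big|(\ve\p_\al)^n(J-1-\sigma t\,\Gamma f')\big|=O(\omega).
\end{equation}
In particular, $J\le C$ and $|Y_\al|+|\dot J|\le C\sigma$. The function $\tau$ is Lipschitz, and
\begin{equation}\label{tau}
\dot\tau=-\sigma\kappa(1+O(\omega))\quad\text{a.e.},\qquad -\dot J\le\sigma\kappa(1+O(\omega)).
\end{equation}
If $\tau(t)\le1/2$, then $J(\cdot,t)$ has a unique minimum point $\al_*(t)=O(\ve\omega)$, and
\begin{equation}\label{quad}
C^{-1}\min\Big\{1,\frac{(\al-\al_*(t))^2}{\ve^2}\Big\}\le J-\tau\le C\,\frac{(\al-\al_*(t))^2}{\ve^2}.
\end{equation}
\end{lemma}
\begin{proof}
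Let $\Xi:=(\eta_\al/\sigma,J)$, $Z_0:=Y/(\sigma\ve)$, and $Z_j:=\ve^{j-2}Y^{(j)}/\sigma$ for $j\ge1$. By \eqref{low}, $Z_0,\dots,Z_4$ are $O(1)$. We call a smooth function of the $Z_j$ \emph{regular} if it and its derivatives are bounded on bounded sets, uniformly for small $\ve$ and $\sigma\le1$. For example, $S_i/(\sigma\ve)$ for $i\le3$ and $S_4/\sigma$ are regular.

We claim that
\begin{equation}\label{Z}
\ve\p_\al Z_j=\mathcal A_j(Z_0,\dots,Z_{j+1})\,\Xi
\end{equation}
with regular matrices $\mathcal A_j$. For $j=0,1$ this is \eqref{Ya} and \eqref{Yta}. The general case follows by applying $\ve\p_t$ repeatedly. Indeed, $\ve\dot Z_0=\ve Z_1$ and $\ve\dot Z_j=Z_{j+1}$ for $j\ge1$, while $\dot\Xi$ equals $\Xi$ multiplied by a regular function of $(Z_0,Z_1,Z_2)$.

To remove the term $J\ddot\eta/(2c)$ from the first component of \eqref{Xa}, we set
\[
\wt\Xi:=\Big(\frac{\eta_\al}{\sigma}-\frac{J\dot\eta}{2c\sigma},\,J\Big)=(I+\ve\mathcal S_1)\Xi .
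\]
By \eqref{Xa} and $\dot J=\eta_\al\nabla\lambda\cdot r+J\nabla\lambda\cdot S_0$,
\begin{equation}\label{ode}
\p_t\wt\Xi=\left[\sigma\begin{pmatrix}0&0\\ \Gamma&0\end{pmatrix}+\ve\mathcal S_2\right]\wt\Xi .
\end{equation}
Here $\mathcal S_1,\mathcal S_2$ are regular functions of $(Z_0,Z_1)$.

We prove \eqref{slope} by induction on $n\le3$. By \eqref{Z} and the induction hypothesis, $(\ve\p_\al)^i\mathcal S_{1,2}=O(1)$ for $i\le n$. By \eqref{data}, $(\ve\p_\al)^n(\wt\Xi-(f',1))=O(\ve)$ at $t=0$. Since $\sigma t\le2/\kappa$ and $\ve=\sigma\omega$, Gr\"onwall's inequality for \eqref{ode} gives
\[
(\ve\p_\al)^n\big(\wt\Xi-(f',1+\sigma t\,\Gamma f')\big)=O(\omega).
\]
This and the second row of \eqref{ode} prove \eqref{slope}. The bound on $Y_\al$ follows from \eqref{Ya}.

Integrating the estimate for $\dot J$ gives $J=1+\sigma t(\Gamma f'+O(\omega))$. Thus for $t>0$ the infimum of $J$ is attained, and $\Gamma f'=-\kappa+O(\omega)$ at every minimum point. Whenever $\tau$ is differentiable, $\dot\tau$ equals the value of $\dot J$ at such a point. This proves \eqref{tau}. Finally, $\tau\le1/2$ implies $\sigma t\ge1/(3\kappa)$, and then \eqref{quad} follows from \eqref{f} and \eqref{slope}.
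\end{proof}

The next proposition, proved in Section~\ref{sec4}, improves \eqref{boot}.

\begin{proposition}\label{close}
There is $C_*$, independent of $L$, such that if $\omega_0$ is small and \eqref{boot} holds, then $n_k\le C_*W_k$ on $[0,T_1]$ for $1\le k\le K$.
\end{proposition}

\subsection{Global continuation}\label{glob}
Fix $L$ larger than twice $C_*$ and twice the constant in Lemma~\ref{init}. The functions $n_k/W_k$ are continuous on $[0,T_*)$. By Proposition~\ref{close}, \eqref{boot} therefore holds for all $t<\min\{T_*,2/(\sigma\kappa)\}$. Since $\tau(0)=1$ and $\tau>0$, \eqref{tau} forces $T_*<2/(\sigma\kappa)$. Hence all the above estimates hold on $[0,T_*)$.

Suppose that $\tau$ does not tend to zero as $t\nearrow T_*$. As $\tau$ is decreasing, it is then bounded below. By \eqref{low} and Lemma~\ref{geom}, $Y_x=Y_\al/J$ is bounded, and so is the Eulerian time derivative $\dot a-\lambda a_x$ of $a$. Thus \eqref{crit} is bounded, which contradicts Lemma~\ref{cont}. We conclude that
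\begin{equation}\label{tauT}
\tau(t)=\sigma\kappa(T_*-t)(1+O(\omega)).
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
There are four steps.

Step 1: Setting $t=0$ in \eqref{tauT} gives \eqref{life}. The bounds on $Y$, $h$ and $a$ follow from \eqref{low}. At a point where $\eta_\al>0$, \eqref{slope} gives $f'\ge-O(\omega)$, and so $J\ge1/2$. Hence $\eta_x=\eta_\al/J\le C\sigma$.

Step 2: In the rest of the proof, implicit constants may depend on the solution. By \eqref{low}, \eqref{Yta} and \eqref{slope}, the functions $x$, $Y$, $\eta_\al$ and $\p_\al^nJ$ for $n\le2$ are Lipschitz in $(\al,t)$. They therefore extend to $t=T_*$. By \eqref{quad}, $\al_*(t)$ converges to the unique zero $\al_*$ of $J(\cdot,T_*)$, and $J_{\al\al}(\al_*,T_*)>0$. Define $x_*(t):=x(\al_*(t),t)$, $x_*:=x(\al_*,T_*)$, and
\[
\Gamma_*:=(\nabla\lambda\cdot r)(Y(\al_*,T_*)),\qquad \kappa_*:=-\Gamma_*\eta_\al(\al_*,T_*)>0,\qquad \nu:=\frac{J_{\al\al}(\al_*,T_*)}{6\kappa_*^3}.
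\]
For almost every $t$ near $T_*$ we have $\dot\tau=\eta_\al\nabla\lambda\cdot r+\tau\nabla\lambda\cdot S_0$, evaluated at $\al_*(t)$. Consequently $\tau(t)/(T_*-t)\to\kappa_*$.

By \eqref{quad}, $J$ is bounded below outside any neighborhood of $\al_*$. Hence $\eta_x$ is bounded outside any neighborhood of $x_*$, and $\tau\min_\al(\eta_\al/J)\to\eta_\al(\al_*,T_*)$. This proves (i).

Step 3: Let $d=|\al-\al'|$. Then $|\eta(\al,t)-\eta(\al',t)|\lesssim\min\{d,1\}$. Integrating \eqref{quad}, or simply $J\ge\tau$ if $\tau>1/2$, we get $|x(\al,t)-x(\al',t)|\gtrsim\tau d+d^3$ for $d\le1$. In particular this distance is bounded below for $d\ge1$. For $1/3\le\gamma\le1$,
\[
(\tau d+d^3)^\gamma\ge(\tau d)^{\frac{3\gamma-1}{2}}(d^3)^{\frac{1-\gamma}{2}}=\tau^{\frac{3\gamma-1}{2}}d .
\]
Thus $[\eta(\cdot,t)]_{C^\gamma(\RR)}\lesssim\tau^{-(3\gamma-1)/2}$. For the reverse bound, take $\al=\al_*(t)$ and $\al'=\al+\tau^{1/2}$. For $t$ near $T_*$, the corresponding points lie in $\Omega$ at distance $\lesssim\tau^{3/2}$, and the values of $\eta$ there differ by $\gtrsim\tau^{1/2}$. With \eqref{tauT}, this proves (ii).

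Step 4: Put $\al=\al_*(t)-(T_*-t)^{1/2}V/\kappa_*$. We use Taylor's formula, the identity $J_\al(\al_*(t),t)=0$, and Step~2. Locally uniformly in $V$,
\[
\frac{x(\al,t)-x_*(t)}{(T_*-t)^{3/2}}\to-V-\nu V^3,\qquad
\frac{\eta(\al,t)-\eta(\al_*(t),t)}{(T_*-t)^{1/2}}\to\frac{V}{\Gamma_*}.
\]
The first maps are strictly monotone in $V$, so their inverses converge locally uniformly to $\overline V_\nu$. This proves (iii). \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Take the data of Proposition~\ref{exist} with $\sigma=\ve/\omega_0$. By \eqref{data} and interpolation, $\|U^\ini\|_{H^s}\le C\sigma\ve^{3/2-s}=C\omega_0^{-1}\ve^{5/2-s}$ for $0\le s\le3$. Now let $\ve\to0$.
\end{proof}

\section{Closure of bootstrap assumptions}\label{sec4}
Throughout this section we assume \eqref{boot}. We begin with the rules used to estimate products.

We say that indices $2\le j_1,\dots,j_n\le k$ are \emph{admissible} for $k$ if $\sum_i(j_i-3)_+\le(k-3)_+$. In that case $\sum_i(j_i-3)\le k-3$ and $\sum_i(j_i-5)_+\le(k-5)_+$, so
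\begin{equation}\label{prod}
W_{j_1}\cdots W_{j_n}\le\delta^{n-1}W_k .
\end{equation}
Indices between $2$ and $k$ are admissible whenever
\begin{equation}\label{adm}
\sum_i(j_i-2)\le k-1 .
\end{equation}
This is clear if at most one of them exceeds $2$; otherwise $\sum_i(j_i-3)_+\le\sum_i(j_i-2)-2$.

Let $\Phi$ denote any smooth function and let $i\ge1$. We call the following quantities \emph{$H^1$-factors}:
\[
\begin{array}{c|cccc}
\text{factor}&\p_t^i\Phi(Y)&\p_t^i\Phi(Y,\dot Y)&\hp&\phi^{(i)}\\ \hline
\text{index}&i+1&i+2&2&\max\{i,2\}
\end{array}
\]
The \emph{$L^2$-factors} are the $\al$-derivatives of $H^1$-factors, with the same index, and $\sqrt JX^{(i)}$, with index $\max\{i,2\}$. In particular, $J^{(i)}=\p_\al\lambda^{(i-1)}$ is an $L^2$-factor of index $i$ for $i\ge2$.

A factor of index $j\le K$ has norm $O(W_j)$ in its space. For the first two columns this follows from \eqref{boot}, the chain rule and \eqref{prod}. For the last two it follows from \eqref{kin} and $\dot\phi_\al=\dot Jv+J\dot v$.

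At a given level $k\le K$, we call a function \emph{negligible} if its $L^2$ norm is $O(\delta W_k)$. By \eqref{low} and \eqref{prod}, we have two rules.
\begin{enumerate}
\item[(R1)] A bounded function times a product of two or more factors with admissible indices, at most one of which is an $L^2$-factor, is negligible. If all are $H^1$-factors and the coefficient is a smooth function of $Y$, the bound holds in $H^1$.
\item[(R2)] The product of $Y_\al$ or $\dot J$ with an $H^1$-factor of index at most $k$ is negligible. So is the product of any factor of index at most $k$ with a function that is $O(\sigma\ve)$ in $L^\infty$.
\end{enumerate}
We write $Q_k$ for any finite sum of terms $\Phi(Y)Y^{(i_1)}\cdots Y^{(i_n)}$ with $n\ge2$, all $i_j\ge1$, and $i_1+\dots+i_n=k$. We write $P_k$ if, in addition, only components of $U$ are differentiated. By (R1),
\begin{equation}\label{PQ}
\|Q_k\|_{H^1}+\|\sqrt J\dot P_k\|=O(\delta W_k).
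\end{equation}
The distinction matters because $\theta^{(k)}$ is not controlled at level $k$.

We now define the unknowns at level $k$. Let
\begin{align*}
&\Lambda:=\lambda^{(k-1)},&&\psi:=\theta^{(k-1)}+\lambda v^{(k-1)},&&k':=k&&\text{if }k\ge2,\\
&\Lambda:=\lambda-c_0,&&\psi:=\theta+c_0v,&&k':=0&&\text{if }k=1,
\end{align*}
and in both cases
\[
z:=J\eta^{(k)}-\Lambda\eta_\al,\qquad \Pi:=(Av)^{(k)}-\lambda M^{(k)}+\Lambda(\dot M-B\phi),\qquad \beta:=w-(k'+1)\dot\eta .
\]
By the chain rule, with $P_1=0$,
\begin{equation}\label{Pi}
\Pi=Av^{(k)}-c\,\eta^{(k)}l+\Lambda(l\dot\eta-B\phi)+P_k .
\end{equation}
The last two terms are negligible, and for $k\ge2$ this bound holds in $H^1$.

\begin{lemma}\label{system}
For $1\le k\le K$,
\begin{subequations}
\begin{align}
\psi_\al&=JA^{-1}\Pi+cb\,z+R,\label{s1}\\
(\dot z+g)\,l+\Pi_\al&=JB\psi+\beta z\,l'+F,\label{s2}\\
l\cdot\dot\psi&=cb\cdot\Pi+G,\label{s3}
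\end{align}
\end{subequations}
where $F_0=0$ and
\begin{equation}\label{rem}
\|R\|+\|\dot R-k'\dot Jv^{(k)}\|+\|g-k'\dot J\eta^{(k)}\|+\|G\|_{H^1}+\|F\|+\tau^{1/2}\|\dot F\|=O(\delta W_k).
\end{equation}
\end{lemma}
\begin{proof}
We first record three identities that hold for all $k\ge1$. From \eqref{Ya} and \eqref{Pi},
\begin{equation}\label{id1}
Jv^{(k)}-\Lambda v_\al=JA^{-1}(\Pi-P_k)+cb\,z .
\end{equation}
Applying $\p_t^k$ to \eqref{cons}, and using $J^{(k)}=\Lambda_\al$ and $\lambda^{(k)}=\dot\Lambda$, we get
\begin{multline}\label{id2}
\p_t\big(JM^{(k)}-\Lambda M_\al\big)+\Pi_\al+\sum_{j=1}^{k-1}\binom kj\Big(J^{(j)}M^{(k+1-j)}-\lambda^{(j)}M_\al^{(k-j)}-J^{(j)}(B\phi)^{(k-j)}\Big)\\
=J(B\phi)^{(k)}-\Lambda(B\phi)_\al .
\end{multline}
Since $(B\phi)^{(k)}=w\eta^{(k)}l'+B\phi^{(k)}+P_k$, the right side of \eqref{id2} equals
\begin{equation}\label{id3}
wz\,l'+JB(\phi^{(k)}-\Lambda v)+JP_k .
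\end{equation}

Let $k=1$. Then $\psi=\dot\phi-\Lambda v$, $\psi_\al=J\dot v-\Lambda v_\al$ and $J\dot M-\Lambda M_\al=zl$. Thus \eqref{s1} and \eqref{s2} hold with $R=F=0$ and $g=0$. From $\p_t\cB(Y)=0$ and from \eqref{pol}, respectively,
\[
l\cdot\dot\psi=(c-\Lambda)\,l\cdot\dot v-a\dot\eta-w\,l'\cdot\dot\phi,\qquad
cb\cdot\Pi=(c-\Lambda)\,l\cdot\dot v-a\dot\eta-\Lambda w\,l'\cdot v .
\]
So \eqref{s3} holds with $G=-w\,l'\cdot\psi$. By \eqref{low}, $\|\psi\|_{H^1}=O(W_1)$, and \eqref{rem} follows.

Now let $k\ge2$. Applying $\p_t^{k-1}$ to the last identity in \eqref{kin} and using \eqref{id1}, we obtain \eqref{s1} with
\[
R=k\dot Jv^{(k-1)}+\sum_{j=2}^{k-1}\binom{k-1}{j}J^{(j)}v^{(k-j)}-\sum_{j=1}^{k-2}\binom{k-1}{j}\lambda^{(j)}v_\al^{(k-1-j)}-JA^{-1}P_k .
\]
The first term is negligible by (R2), and the last is covered by \eqref{PQ}. All remaining products in $R$ and in $\dot R-k\dot Jv^{(k)}$ have indices at most $k$ that satisfy \eqref{adm}.

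Next, $\p_t^k\cB(Y)=0$ and $\dot\psi=\theta^{(k)}+\lambda v^{(k)}+\dot\lambda v^{(k-1)}$ give
\[
l\cdot\dot\psi=c\,l\cdot v^{(k)}-a\eta^{(k)}+\dot\lambda\,l\cdot v^{(k-1)}-w\,l'\cdot\phi^{(k)}+Q_k .
\]
The first two terms equal $cb\cdot(Av^{(k)}-c\,\eta^{(k)}l)$, because $a=c^2m$. Hence \eqref{s3} holds, and the bound on $G$ follows from \eqref{Pi} and (R1).

It remains to derive \eqref{s2}. Put $D_j:=M^{(j)}-\eta^{(j)}l$, which is of type $P_j$. Then
\[
JM^{(k)}-\Lambda M_\al=zl+JD_k,\qquad \dot D_k=k\dot\eta\,\eta^{(k)}l'+\wt D,\qquad
M_\al^{(n)}=\sum_{i=0}^n\binom ni\eta_\al^{(n-i)}\,\p_t^il ,
\]
where $\wt D$ is of type $P_{k+1}$ and contains only derivatives of $\eta$ of order at most $k-1$. We insert these expressions in \eqref{id2} and collect the terms of the sum that carry the undifferentiated vector $l$ into
\[
g:=\sum_{j=1}^{k-1}\binom kj\Big(J^{(j)}\eta^{(k+1-j)}-\lambda^{(j)}\eta_\al^{(k-j)}\Big).
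\]
By (R1), $g-k\dot J\eta^{(k)}$ is negligible. The term $kJ\dot\eta\,\eta^{(k)}l'$ from $J\dot D_k$ and the term $-k\Lambda\dot\eta\,\eta_\al l'$ from $j=k-1$ add up to $k\dot\eta z\,l'$. Also $\p_t(zl)=\dot zl+\dot\eta z\,l'$, and
\[
\phi^{(k)}-\Lambda v=\psi+\sum_{j=1}^{k-2}\binom{k-1}{j}\lambda^{(j)}v^{(k-1-j)} .
\]
With \eqref{id3}, this gives \eqref{s2}, where $F$ is a linear combination of
\begin{gather*}
J\wt D,\qquad JP_k,\qquad J^{(j)}D_{k+1-j}\ \text{ and }\ J^{(j)}(B\phi)^{(k-j)}\quad(1\le j\le k-1),\\
\lambda^{(j)}\eta_\al^{(k-j-i)}\p_t^il\ \text{ and }\ J\lambda^{(j)}Bv^{(k-1-j)}\quad(1\le j\le k-2,\ 1\le i\le k-j).
\end{gather*}
Each of these vectors has zero zeroth component, since $M_0=h$, $l_0=1$ and $(B\phi)_0=0$. Each is negligible, either by (R1) and \eqref{adm} or by (R2).

The same rules apply to $\dot F$, with two provisos. First, in $J\p_t\wt D$ and $J\dot P_k$ we combine the highest derivative of $\eta$ with $\sqrt J$ into an $L^2$-factor; then \eqref{adm} holds. Second, the terms
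\[
\dot J\dot D_k,\qquad \dot J(B\phi)^{(k)},\qquad \dot\lambda\,\eta_\al\,\p_t^kl
\]
contain $\eta^{(k)}$ without the weight $J$. In each of them $\eta^{(k)}$ is multiplied by an $H^1$-factor of index $2$, namely $\dot\eta$, $\hp$ or $\dot\lambda$. Since $\|\eta^{(k)}\|\le\tau^{-1/2}n_k$, their norms are $O(\delta\tau^{-1/2}W_k)$. This proves \eqref{rem}.
\end{proof}

We define the energy at level $k$ by
\[
E_k:=\int_\RR\frac J2\big(A^{-1}\Pi\cdot\Pi+B\psi\cdot\psi\big)+(\beta z\,l'+F)\cdot\psi\,d\al .
\]
By \eqref{boot}, \eqref{low} and \eqref{rem},
\begin{equation}\label{sizes}
\begin{gathered}
\|\psi\|_{H^1}+\|z\|+\|\sqrt J\Pi\|+\tau^{1/2}(\|\Pi\|+\|g\|)=O(W_k),\\
\|\beta\|_{H^1}+\|\dot\beta\|_{L^\infty}+\|\dot Y\|_{L^\infty}=O(\delta).
\end{gathered}
\end{equation}
In particular, the last term of $E_k$ contributes $O(\delta W_k^2)$.

\begin{lemma}\label{en}
For $1\le k\le K$,
\[
\dot E_k=-\Big(k'+\frac12\Big)\int_\RR\dot J\,A^{-1}\Pi\cdot\Pi\,d\al+O\big(\delta\tau^{-1/2}W_k^2\big).
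\]
\end{lemma}
\begin{proof}
We take the inner product of \eqref{s2} with $\dot\psi$ and integrate by parts. We use \eqref{s3} for $l\cdot\dot\psi$ and the time derivative of \eqref{s1} for $\dot\psi_\al$. The two terms $\dot z\,cb\cdot\Pi$ cancel, and we are left with
\[
\int\Pi\cdot\p_t(JA^{-1}\Pi)+(JB\psi+\beta z\,l'+F)\cdot\dot\psi=\int G(\dot z+g)+\Pi\cdot\big(cb\,g-\dot R-z\,\p_t(cb)\big).
\]
The zeroth component of \eqref{s2} is $\dot z+g=-\p_\al\Pi_0$. Using this to eliminate $\dot z$, we obtain
\begin{align*}
\dot E_k={}&-\int\Pi\cdot\Big(\dot R-cb\,g+\tfrac12\p_t(JA^{-1})\Pi+z\,\p_t(cb)\Big)\\
&+\int\psi\cdot\Big(\tfrac12\p_t(JB)\psi+z\,\p_t(\beta l')+\dot F-\beta g\,l'\Big)+\int\Pi_0\,\p_\al(G+\beta\,l'\cdot\psi).
\end{align*}
By \eqref{Pi} and \eqref{rem}, $\dot R-cb\,g-k'\dot JA^{-1}\Pi$ is negligible. Together with the part $\frac12\dot JA^{-1}\Pi$ of the third term, this produces the main term of the lemma. We also have $|\int\dot JB\psi\cdot\psi|\le C\|\dot J\|\|\psi\|_{H^1}^2=O(\delta W_k^2)$. Every other term is $O(\delta\tau^{-1/2}W_k^2)$ by \eqref{rem}, \eqref{sizes} and the Cauchy--Schwarz inequality.
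\end{proof}

Next we show that the energies control the norms $n_k$, with constants independent of $L$. Since $J\ge1/2$ for $|\al|\ge\ve$, every $\zeta\in H^1$ satisfies
\begin{equation}\label{poin}
\|\zeta\|\le C\|\sqrt J\zeta\|+C\ve\|\zeta_\al\| .
\end{equation}

\begin{lemma}\label{coer}
Let $n_0:=0$ and $\mathcal E_k:=(E_k)_+^{1/2}+n_{k-1}+W_k$. Then $n_k\le C\mathcal E_k$ for $1\le k\le K$.
\end{lemma}
\begin{proof}
The definition of $E_k$ gives $\|\sqrt J\Pi\|+\|\sqrt J\hat\psi\|\le C\mathcal E_k$. The linear map
\begin{equation}\label{inj}
(\eta^{(k)},v^{(k)})\mapsto\big(Av^{(k)}-c\,\eta^{(k)}l,\ \ l\cdot v^{(k)}+cm\,\eta^{(k)}\big)
\end{equation}
has a uniformly bounded inverse. Indeed, its second entry minus the inner product of $b$ with its first entry is $2cm\,\eta^{(k)}$.

Let $k=1$. By \eqref{energy}, $\|\sqrt JU\|\le CW_1$. Since $\hat\theta=\hat\psi-c_0\hat v$, and $|l\cdot\theta|\le C|U|$ by \eqref{IK2}, we get $\|\sqrt JY\|\le C\mathcal E_1$. Then \eqref{poin} and \eqref{low} give $\|Y\|\le C\mathcal E_1$. The bound on $\sqrt J\dot X$ follows from \eqref{pol}, \eqref{Pi} and \eqref{inj}.

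Let $k\ge2$. We first note that $\|\phi^{(k-1)}\|_{H^1}\le C\mathcal E_k$. For $k=2$, this follows from $\dot\phi=\theta+\lambda v$ and $\dot\phi_\al=\dot Jv+J\dot v$. For $k\ge3$, the norm is $O(W_{k-1})=O(\ve W_k)$.

Applying $\p_t^{k-1}$ to \eqref{pol} shows that $l\cdot v^{(k)}+cm\,\eta^{(k)}-cb\cdot B\phi^{(k-1)}$ is negligible. By \eqref{Pi} and \eqref{inj}, it follows that $\|\sqrt JX^{(k)}\|\le C\mathcal E_k$.

Next we apply $\p_t^{k-2}$ to \eqref{Xa} and claim that
\[
\|X_\al^{(k-1)}-J\eta^{(k)}r_1\|\le C\mathcal E_k .
\]
For $k=2$, the part $\eta_\al S_1(Y,0)+JS_2(Y,0)$ has norm at most $Cn_1$. The rest is negligible by (R2), because $\nabla_{\dot Y}S_2(0,0)=0$. For $k\ge3$, the term $J\p_t^{k-2}[S_2(Y,0)]$ has norm $O(\ve W_k)$. The rest is negligible by (R1), (R2) and \eqref{low}, again using $\nabla_{\dot Y}S_2(0,0)=0$. This proves the claim. Since $\|\sqrt JX^{(k-1)}\|\le n_{k-1}$, \eqref{poin} now gives $\|X^{(k-1)}\|_{H^1}\le C\mathcal E_k$.

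Finally, $z-J\eta^{(k)}$ is negligible by (R2). Hence \eqref{s1} gives $\|\psi_\al\|\le C\mathcal E_k$, and \eqref{poin} gives $\|\hat\psi\|\le C\mathcal E_k$. From $\p_t^{k-1}\cB(Y)=0$ we see that $l\cdot\psi-c\,l\cdot v^{(k-1)}+a\eta^{(k-1)}$ is negligible, which bounds $\psi_0$. Therefore $\theta^{(k-1)}=\psi-\lambda v^{(k-1)}$ has $H^1$ norm at most $C\mathcal E_k$.
\end{proof}

The main term in Lemma~\ref{en} lacks the weight $J$. Estimating it directly costs a factor $\tau^{-1}$, which is not integrable in time. Below the top level, the next energy reduces this loss.

\begin{lemma}\label{desc}
For $1\le k<K$,
\[
\|\Pi\|^2\le C\tau^{-9/10}\Big(1+\frac{n_k^2}{W_k^2}+\frac{n_{k+1}^2}{W_{k+1}^2}\Big)W_k^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{Pi}, it suffices to bound $\|X^{(k)}\|^2$. For $k=1$ we use $\|\dot X\|\le n_2$ and $W_1=W_2$. The case $\tau>1/2$ is immediate. So let $k\ge2$ and $\tau\le1/2$.

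We first show by induction that
\begin{equation}\label{sup}
\|Y_\al^{(j)}\|_{L^\infty}+\|J^{(j+1)}\|_{L^\infty}=O(W_{j+2}),\qquad 1\le j\le K-2 .
\end{equation}
By \eqref{low} and \eqref{prod}, $\p_t^nS_3$ and $\p_t^nS_4$ are $O(W_{n+3})$ in $L^\infty$ for $0\le n\le K-3$. We apply $\p_t^{j-1}$ to \eqref{Yta}. Since $\eta_\al$, $J$ and $\dot J$ are bounded, the induction hypothesis and \eqref{prod} give the bound on $Y_\al^{(j)}$. The bound on $J^{(j+1)}=\p_t^j(\nabla\lambda\cdot Y_\al)$ then follows from \eqref{prod}.

Now we apply $\p_t^{k-1}$ to \eqref{Xa}. By \eqref{low}, \eqref{prod} and \eqref{sup}, every term except $J\eta^{(k+1)}r_1$ is $O(W_{k+1})$ in $L^\infty$. Thus
\begin{equation}\label{ptw}
|X_\al^{(k)}|\le CJ|\eta^{(k+1)}|+O(W_{k+1}).
\end{equation}

Let $\rho:=\tau^{9/20}$ and $I_\rho:=\{|\al-\al_*(t)|\le\ve\rho\}$. By \eqref{quad} and $\tau\le\rho^2$, we have $J\ge\rho^2/C$ outside $I_\rho$ and $J\le C\rho^2$ on $I_{2\rho}$. The Poincar\'e inequality on $I_{2\rho}$ and \eqref{ptw} yield
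\begin{align*}
\|X^{(k)}\|^2&\le C\int_{\RR\setminus I_\rho}|X^{(k)}|^2+C\ve^2\rho^2\int_{I_{2\rho}}|X_\al^{(k)}|^2\\
&\le C\rho^{-2}n_k^2+C\ve^2\rho^4n_{k+1}^2+O(\ve^3\rho^3W_{k+1}^2).
\end{align*}
Since $\ve^2W_{k+1}^2\le\tau^{-9/4}W_k^2=\rho^{-5}W_k^2$, the second term is at most $C\rho^{-1}(n_{k+1}/W_{k+1})^2W_k^2$, and the third is $O(\ve)\rho^{-2}W_k^2$. As $\rho^{-2}=\tau^{-9/10}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{close}]
Let $e_k:=(E_k)_+/W_k^2$. These functions are Lipschitz on $[0,T_1]$, and $e_k(0)\le C$ by Lemma~\ref{init}.

We start with $k=K$. By Lemma~\ref{en} and \eqref{tau},
\[
\dot E_K\le\frac{\sigma\kappa}{\tau}\Big(\big(2K+1+O(\omega)\big)E_K+O(\ve^{1/2})W_K^2\Big),\qquad
\frac{d}{dt}\log W_K^2=\frac{\sigma\kappa}{\tau}\Big(\frac94(K-5)+O(\omega)\Big).
\]
For $K=50$ we have $2K+1=101$ and $\frac94(K-5)=101+\frac14$. Hence, almost everywhere,
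\[
\dot e_K\le\frac{\sigma\kappa}{\tau}\Big(-\frac18e_K+O(\ve^{1/2})\Big),
\]
and so $e_K\le\max\{e_K(0),1\}\le C$.

Now let $e:=1+\sum_{k<K}e_k$. Since $W_{k-1}\le W_k$, Lemma~\ref{coer} and the bound on $e_K$ give $n_k^2\le CeW_k^2$ for all $k\le K$. The weights $W_k$ are nondecreasing in time, and $|\dot J|\le C\sigma$. Lemmas~\ref{en} and \ref{desc} therefore imply
\[
\dot e\le C\sigma\tau^{-9/10}e .
\]
By \eqref{tau}, $\int_0^{T_1}\sigma\tau^{-9/10}\,dt\le C\int_0^1\tau^{-9/10}\,d\tau\le C$. Gr\"onwall's inequality gives $e\le C$, with $C$ independent of $L$. This proves the proposition.
\end{proof}

\section{Appendix}
In this section we return to the variables $(x,t)$, so $\p_t$ is taken at fixed $x$. Dots and superscripts $(k)$ keep their meaning as powers of $\p_t+\lambda\p_x$.

\subsection{The elliptic problem and the continuation criterion}
Elliptic and energy estimates of the kind used here appear in \cite{NI,Ig}. We give the versions that we need.

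\begin{lemma}\label{LM}
Let $\eta\in H^1$ and $\inf h>0$. For $F\in H^{-1}$ and $G\in H^1$, the problem
\[
\p_x(A\psi_x)-B\psi+\chi l=F,\qquad l\cdot\psi=G
\]
has a unique solution $(\psi,\chi)\in H^1\times H^{-1}$. Its norm is at most a constant times $\|F\|_{H^{-1}}+\|G\|_{H^1}$, and the constant depends only on $\|\eta\|_{H^1}$ and $\inf h$.
\end{lemma}
\begin{proof}
Subtracting $(G,0,\dots,0)$ from $\psi$, we may assume $G=0$. On $\{\psi\in H^1:l\cdot\psi=0\}$, the form $\int A\psi_x\cdot\psi_x+B\psi\cdot\psi$ controls $\|\hat\psi\|_{H^1}^2$, and hence also the $H^1$ norm of $\psi_0=-\hat l\cdot\hat\psi$. The Lax--Milgram theorem gives $\psi$ such that $F-\p_x(A\psi_x)+B\psi$ annihilates this subspace. Such a distribution equals $\chi l$, where $\chi$ is its zeroth component.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cont}]
Consider an $H^s$ solution, with $s\ge2$ an integer, on a bounded time interval on which \eqref{crit} is bounded. We show that $\|U\|_{H^s}$ stays bounded. Implicit constants depend on $s$ and on the bound for \eqref{crit}.

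The first equation in \eqref{ell} gives $A\theta_{xx}$ up to a multiple of $l$, and $\p_x^2\cB(Y)=0$ gives $l\cdot\theta_{xx}$. Since $m>0$, we can solve for $\theta_{xx}$:
\[
\theta_{xx}=\Phi_1(Y)U_{xx}+\Phi_2(Y,Y_x),\qquad \Phi_2(0,0)=0 .
\]
Moser's inequalities give $\|\theta\|_{H^s}\lesssim\|U\|_{H^s}+\|\theta\|_{H^{s-1}}$. By interpolation, $\|Y\|_{H^s}\lesssim1+\|U\|_{H^s}$.

Let $\zeta=\p_x^s\eta$, $\psi=\p_x^s\phi$ and $\mathcal D=\p_t+u\p_x$. Equation \eqref{IK1} reads $(\mathcal D\eta)l+Av_x=B\phi$. Applying $\p_x^s$ to it and to \eqref{IK2}, and using Moser's commutator estimate, we get
\[
(\mathcal D\zeta)l+\p_x(A\psi_x)=F,\qquad l\cdot\mathcal D\psi+a\zeta=G,\qquad \|F\|_{L^2}+\|G\|_{H^1}+\|\mathcal D\psi\|_{L^2}\lesssim\|Y\|_{H^s}.
\]
We take the inner product of the first equation with $\mathcal D\psi$. In the term $\int G\,\mathcal D\zeta$ we substitute $\mathcal D\zeta=F_0-\p_x(A\psi_x)_0$ and integrate by parts. The result is
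\[
\frac{d}{dt}\int_\RR a\zeta^2+A\psi_x\cdot\psi_x\,dx\lesssim1+\|U\|_{H^s}^2 .
\]
The computation is justified by mollification in $x$ and Friedrichs' lemma, since the coefficients are Lipschitz. As $\|U\|_{L^2}$ is bounded and $\hp_x=\hat v$, Gr\"onwall's inequality bounds $\|U\|_{H^s}$.

The quantity \eqref{crit} is bounded for the $H^2$ solutions of Lemma~\ref{LWP}. Thus, for $H^\infty$ data, the lifespan is the same in every $H^s$, and it can be finite only if \eqref{crit} is unbounded. Finally, solving for the second derivative as above shows that the operator in Lemma~\ref{LM} is an isomorphism from $H^s\times H^{s-2}$ to $H^{s-2}\times H^s$ when $\eta\in H^s$. Hence $\theta\in H^s$ depends smoothly on $U\in H^s$. Smoothness in time follows from $U_t=(-\p_x(Av)_0,\theta_x,\hat\theta)$.
\end{proof}

\subsection{Bounds at the initial time}
\begin{proof}[Proof of Lemma~\ref{init}]
Let $\bar Y$ be the simple wave of Proposition~\ref{simple} with data $\bar Y^\ini$. Bars denote quantities evaluated on $\bar Y$, and tildes denote differences, such as $\wt X=X-\bar X$. Put $\mu:=\sigma\ve^{5/2}$ and $\p^{i,j}:=(\ve\p_t)^i(\ve\p_x)^j$. All estimates below are at $t=0$, with $i+j\le K$.

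The functions $\p^{i,j}\bar Y$ and their derivatives under $\ve\p_t$ and $\ve\p_x$ are supported in $[-\ve,\ve]$ and bounded by $C\sigma\ve$. Moreover, $\bar\theta=-c_0^2b(1)\bar\eta+O(\bar\eta^2)$, and $\p^{i,j}\bar\eta$ has mean zero because $\int\bar\eta\,dx$ is conserved. With $\bar\chi:=\bar\eta_{tt}+(\bar u\bar\eta_t)_x$, it follows that
\begin{equation}\label{bg}
\|\p^{i,j}\bar Y\|_{H^1}\le C\delta,\qquad \|\p^{i,j}\bar\chi\|_{L^1}\le C\sigma,\qquad \|\p^{i,j}\bar\theta\|_{H^{-1}}\le C\mu .
\end{equation}
We claim that
\begin{equation}\label{jets}
\|\p^{i,j}(\wt X,\wt\theta)\|_{H^1}+\|\p^{i,j}\wt\chi\|_{H^{-1}}+\|\p^{i,j}\hp\|_{L^2}\le C\mu .
\end{equation}
We argue by induction on $i+j$ and, for fixed $i+j$, on $i$.

For $i=0$, the bounds on $\wt X$ and $\hp$ are \eqref{data}. For $i\ge1$, they follow from the induction hypothesis and
\begin{equation}\label{Xt}
\wt X_t=\p_x\big(-(Av-\bar A\bar v)_0,\ \wt\theta\big),\qquad \hp_t=\hat\theta .
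\end{equation}
Since $\hp_x=\hat v$, we also get $\|\p^{i,j}\hp\|_{H^1}\le C\sigma\ve^{3/2}$. Thus $\p^{i,j}$ of any expression quadratic in $\hp$ has $H^1$ norm at most $C\sigma^2\ve^3\le C\mu$.

By \eqref{princ}, the pair $(\bar\theta,\bar\chi)$ solves \eqref{ell} with $B$ and $w$ replaced by zero. Subtracting, we find
\begin{align*}
\p_x(A\wt\theta_x)-B\wt\theta+\wt\chi l&=B\bar\theta-\p_x(\wt A\bar\theta_x)-\bar\chi\,\wt l+w\eta_tl'-\eta_t(\eta_t+u\eta_x)l'+\bar\eta_t(\bar\eta_t+\bar u\bar\eta_x)\bar l',\\
l\cdot\wt\theta&=-\wt l\cdot\bar\theta-\wt\eta-\tfrac12(u^2-\bar u^2)-\tfrac12w^2 .
\end{align*}
Recall that $H^1$ is an algebra that acts on $H^{-1}$, that $L^1\subset H^{-1}$, and that $\eta_t=-\p_x(Av)_0$. By \eqref{bg} and the bounds just proved, $\p^{i,j}$ of the right sides is at most $C\mu$ in $H^{-1}$ and $H^1$, respectively. The commutators of $\p^{i,j}$ with the left sides obey the same bounds by the induction hypothesis. Lemma~\ref{LM} now gives \eqref{jets}.

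The case $i=j=0$ uses only the data. It gives $\|Y\|_{L^2}\le CW_1$, $\|Y_x\|_{L^2}\le C\delta$ and $|Y|\le C\sigma\ve$. In particular $h,a\ge1/2$, so the smooth solution exists and the higher time derivatives used above are defined.

It remains to pass to derivatives along the characteristics; at $t=0$ we have $\al=x$ and $J=1$. The speed $\lambda$ depends on $\hp$ only through the quadratic term $w\,l''\cdot\phi$, so $\|\p^{i,j}\wt\lambda\|_{H^1}\le C\mu$. Since $\bar Y_t+\bar\lambda\bar Y_x=0$,
\[
(\dot X,\dot\theta)=(\p_t+\lambda\p_x)(\wt X,\wt\theta)+\wt\lambda\,(\bar X_x,\bar\theta_x).
\]
By \eqref{jets} and \eqref{Xt}, this implies
\[
\ve\|\p^{i,j}(\dot X,\dot\theta)\|_{H^1}+\|\p^{i,j}\dot X\|_{L^2}\le C\mu,\qquad i+j\le K-1 .
\]
In particular $n_1\le CW_1$. The operator $\ve^n(\p_t+\lambda\p_x)^n$ is a combination of the $\p^{i,j}$ with $i+j\le n$, and its coefficients are bounded multipliers on $L^2$ and $H^1$. Therefore
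\[
\|X^{(k)}\|_{L^2}+\|(X^{(k-1)},\theta^{(k-1)})\|_{H^1}\le C\mu\ve^{1-k}=CW_k,\qquad 2\le k\le K .
\]
Finally, $\|\dot\phi\|_{H^1}\le Cn_1$ by \eqref{kin}. For $k\ge3$, induction on $k$, the chain rule and \eqref{prod} give $\|\phi^{(k-1)}\|_{H^1}=\|(\theta+\lambda v)^{(k-2)}\|_{H^1}\le CW_{k-1}$. Hence $n_k\le CW_k$ for all $k\le K$.
\end{proof}

\end{document}
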